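# A short proof of the classification of solutions converging to a supercritical gKdV soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combet proved that the $H^1$ solutions of the supercritical generalized KdV equation which converge to a given soliton form, up to translation, a one-parameter family. We give a short proof of the full theorem. The family is the sum of a power series in $Ae^{-e_0t}$ that converges in all Sobolev spaces at once. The classification follows from the conservation laws and one scalar differential inequality. No dispersive estimate is used.

## 1. Introduction

### 1.1. The theorem

Let $p>5$ be an integer and consider real-valued solutions of
$$u_t+u_{xxx}+(u^p)_x=0,\qquad x\in\mathbb R. \tag{gKdV}$$
The soliton is $Q(x-t)$, where
$$Q(x)=\Big(\frac{p+1}{2\cosh^2(\frac{p-1}{2}x)}\Big)^{1/(p-1)},\qquad Q''+Q^p=Q.$$

We write $(\cdot,\cdot)$ and $\perp$ for the $L^2$ pairing and $L^2$ orthogonality. The $H^s(\mathbb R)$ norm is $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_1$. Put
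$$d(u)=\inf_{y\in\mathbb R}\|u-Q(\cdot-y)\|,\qquad F(u)=\int\Big(\frac{u_x^2}2+\frac{u^2}2-\frac{u^{p+1}}{p+1}\Big)dx.$$
Then $F'(u)=-u_{xx}+u-u^p$ and $F''(u)=-\partial_x^2+1-pu^{p-1}$. In particular $F'(Q)=0$. We set
$$V=pQ^{p-1},\qquad L=F''(Q)=-\partial_x^2+1-V.$$

As in [3], a *solution* is an $H^1$ solution in the sense of Kenig, Ponce and Vega [11]. We use only that a solution is continuous in time with values in $H^1$, satisfies (gKdV) in distributions, and conserves $F$, which is the energy plus half the mass. The solutions we construct are smooth in time with values in $H^\infty=\bigcap_sH^s$. They coincide with those of [11] by the usual $L^2$ Gronwall estimate for the difference.

Pego and Weinstein [12] proved that, for $p>5$, there are $e_0>0$ and a real $Y\in H^3\setminus\{0\}$ with
$$-\partial_xLY=e_0Y. \tag{1}$$
This eigenpair is needed to state the theorem, and its existence is all we take from [12]. The function $Y$ is called $\mathcal Y_+$ in [3]. Its normalization plays no role.

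**Theorem 1** (Combet [3, Theorem 1.1]).

1. *There is a family $(U^A)_{A\in\mathbb R}$ of solutions of (gKdV) with $\|U^A(t,\cdot+t)-Q\|\to0$ as $t\to+\infty$. Moreover, for each $A$ there is $t_0$ such that, for every $s\in\mathbb R$ and some $C=C(A,s)$,*
$$\|U^A(t,\cdot+t)-Q-Ae^{-e_0t}Y\|_s\le Ce^{-2e_0t}\qquad(t\ge t_0).$$
2. *If $u$ is a solution with $d(u(t))\to0$ as $t\to+\infty$, then there are $A,x_0,t_0\in\mathbb R$ such that $u(t)=U^A(t,\cdot-x_0)$ for $t\ge t_0$.*

### 1.2. Previous proofs

Combet's proof adapts the method of Duyckaerts–Merle [6] and Duyckaerts–Roudenko [7].

For existence, he truncates a formal series in $e^{-e_0t}$ and proves spatial decay of its coefficients. He corrects the truncation by a contraction based on the sharp smoothing estimates of [11]. He then shows that the result is independent of the truncation order and of $s$.

His classification has four steps: exponential convergence, removal of the modulation, decay of $u-U^A$ faster than every exponential, and a second contraction in smoothing norms. The proof also uses the description of the real spectrum of $\partial_xL$ from [12] and a coercivity lemma of Côte, Martel and Merle [5].

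Later works treat more general problems.

- Combet [4] extended the construction and classification to multi-solitons.
- Jin, Lin and Zeng [10] constructed the center-stable, center-unstable and center manifolds of the solitons in $H^1$. They use smoothing estimates and the Lyapunov–Perron method.
- Shatah and Zeng [13] proved a general stable manifold theorem, covering equations of KdV type, by combining the Lyapunov–Perron method with non-autonomous energy estimates. Their uniqueness statement concerns solutions already known to decay exponentially in a norm stronger than the energy norm.

### 1.3. What is new

We give a direct proof of the following statement, which is more precise than Theorem 1.

**Theorem 2.**

**(a)** *There are $r>0$ and $\Phi_n\in H^\infty$, with $\Phi_0=Q$ and $\Phi_1=Y$, such that*
$$\Sigma_s:=\sum_{n\ge0}r^n\|\Phi_n\|_s<\infty\quad\text{for every }s\in\mathbb R,$$
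*and $\Phi(z)=\sum_{n\ge0}z^n\Phi_n$ satisfies*
$$\partial_xF'(\Phi)=-e_0z\,\Phi_z\qquad(-r<z<r). \tag{2}$$
*Consequently*
$$U^A(t,x):=\Phi(Ae^{-e_0t})(x-t) \tag{3}$$
*solves (gKdV) on the time interval where $|A|e^{-e_0t}<r$.*

**(b)** *There is $\delta>0$ with the following property. Let $u$ be a solution on $[T,\infty)$ with $F(u)\le F(Q)$ and $d(u(t))<\delta$ for all $t\ge T$. Then there are $A,x_0\in\mathbb R$ such that $u(t)=U^A(t,\cdot-x_0)$ for all $t\ge T$.*

*Theorem 2 implies Theorem 1.* For $|z|<r$ we have $\|\Phi(z)-Q-zY\|_s\le\Sigma_s\,(z/r)^2$. This gives part 1, for any $t_0$ with $|A|e^{-e_0t_0}<r$. If $d(u(t))\to0$, then $F(u)=F(Q)$, because $F$ is conserved, continuous on $H^1$ and translation invariant. So (b) applies for large $T$ and gives part 2. ∎

The contribution of this paper is the proof, which rests on two observations.

- **The formal series of [3] converges.** The resolvent that determines its coefficients recovers the derivative lost in the nonlinearity, uniformly in the order. There is therefore no remainder to construct.
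- **The distance from $u$ to the translates of the curve $\Phi$ is controlled by one scalar $b$, and $(b^2)'\ge e_0b^2$.** Since $b$ is bounded, it vanishes. This replaces all four steps of the classification in [3], and no decay rate for $u$ is needed.

To my knowledge, neither observation has been made for this problem, but both have precedents. Parametrizing an invariant manifold by a power series goes back to Poincaré and Lyapunov. See [2] for the modern parameterization method, and [8] for a computer-assisted use of it for a periodic Schrödinger equation.

The scheme for (b) is due to Jendrej and Lawrie [9], who introduced it for two-bubble wave maps: modulate around the constructed solutions, expand the energy, and follow its normalized first variation. They need a virial correction. Here the exact identities (11) below make any correction unnecessary.

Apart from (1), we use only textbook tools: Sturm's oscillation theorem, the Fredholm alternative, the implicit function theorem, and the fact that $H^s(\mathbb R)$ is an algebra for $s\ge1$.

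From now on we work in the moving frame, replacing $u(t,x)$ by $u(t,x+t)$. The equation becomes
$$u_t=\partial_xF'(u). \tag{4}$$
By the chain rule, (2) implies that $\Phi(Ae^{-e_0t})$ solves (4). This is the last assertion of (a).

## 2. A linear lemma

The operator $L$ is self-adjoint on $L^2$, with essential spectrum $[1,\infty)$. By Sturm's theorem, its eigenvalues below $1$ are simple and the $k$-th eigenfunction has exactly $k-1$ zeros (see [1, Chapter 2]). Since $LQ'=0$ and $Q'$ has one zero, $0$ is the second eigenvalue.

Let $\psi$ be the first eigenfunction. Then $\psi\perp Q'$, and the spectral theorem gives $(Lw,w)\ge c\|w\|_0^2$ for $w\perp\psi,Q'$, with $c>0$. Combining this with $(Lw,w)\ge\|w\|^2-\|V\|_{L^\infty}\|w\|_0^2$, we get, with a smaller $c>0$,
$$(Lw,w)\ge c\|w\|^2\qquad\text{for } w\in H^1,\ w\perp\psi,Q'. \tag{5}$$

The next lemma is a variant of a standard signature argument (compare [5] and [10, Lemma 2.1]).

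**Lemma 3.** *The functions $Y$ and $Q'$ belong to $H^\infty$ and are linearly independent. Moreover:*

*(i) There are $c,C>0$ such that $c\|v\|^2\le(Lv,v)+C(LY,v)^2$ for all $v\in H^1$ with $v\perp Y,Q'$.*

*(ii) If $v\in H^1\setminus\{0\}$ and $-\partial_xLv=\lambda v$ with $\lambda>0$, then $\lambda=e_0$.*

*Proof.* The equation $-\partial_xLf=\lambda f$ reads $f'''=f'-(Vf)'+\lambda f$, so its $H^1$ solutions belong to $H^\infty$. If $f,g$ are eigenfunctions with eigenvalues $\lambda,\mu>0$, then
$$(\lambda+\mu)(Lf,g)=-(\partial_xLf,Lg)-(Lf,\partial_xLg)=0. \tag{6}$$
In particular $(LY,Y)=0$. Since $LY\ne0$ and $LQ'=0$, the functions $Y$ and $Q'$ are independent.

It follows that $(Y,\psi)\ne0$. Otherwise, for a suitable $\beta$, the nonzero function $w=Y-\beta Q'$ would be orthogonal to $\psi$ and $Q'$ and satisfy $(Lw,w)=0$, contrary to (5).

Hence every $v\in H^1$ can be written as
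$$v=\alpha Y+\beta Q'+w,\qquad w\perp\psi,Q',\qquad \alpha=\frac{(v,\psi)}{(Y,\psi)}.$$
Using (5), $LQ'=0$ and $(LY,Y)=0$, we obtain
$$c\|w\|^2\le(Lw,w)=(Lv,v)-2\alpha(LY,v). \tag{7}$$

(i) If $v\perp Y,Q'$, then $v$ is the $L^2$-orthogonal projection of $w$ onto $\{Y,Q'\}^\perp$. This projection is bounded on $H^1$, so $\|v\|\le C\|w\|$. Since $|\alpha|\le C\|v\|$, the claim follows from (7) and Young's inequality.

(ii) By (6), the right side of (7) vanishes, so $v=\alpha Y+\beta Q'$. Applying $-\partial_xL$ gives $\lambda v=\alpha e_0Y$. Thus $v$ is a multiple of $Y$, and $\lambda=e_0$. ∎

## 3. Existence: proof of Theorem 2(a)

**The recursion.** For $\lambda>0$, let $M_\lambda=(\lambda+\partial_x-\partial_x^3)^{-1}\partial_x$. This is the Fourier multiplier with symbol
$$\sigma_\lambda(\xi)=\frac{i\xi}{\lambda+i\xi(1+\xi^2)},$$
and it preserves real functions. We have $|\sigma_\lambda|\le(1+\xi^2)^{-1}$ and $|\sigma_\lambda|\le|\xi|/\lambda$. Multiplying these bounds gives $|\sigma_\lambda|^2\le1/\lambda$. Hence
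$$\|M_\lambda f\|_{s+2}\le\|f\|_s,\qquad\|M_\lambda f\|_s\le\lambda^{-1/2}\|f\|_s. \tag{8}$$

Let $\Phi=Q+\sum_{n\ge1}z^n\Phi_n$ be a formal series. For $n\ge1$, the coefficient of $z^n$ in $\Phi^p$ is $[\Phi^p]_n=V\Phi_n+N_n$, where
$$N_n=\sum_{k=2}^p\binom pkQ^{p-k}\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}\Phi_{n_1}\cdots\Phi_{n_k}.$$
Note that $N_1=0$ and that $N_n$ involves only $Q,\Phi_1,\dots,\Phi_{n-1}$.

At order $z^0$, equation (2) holds because $F'(Q)=0$. At order $z^n$ it reads $(ne_0+\partial_x-\partial_x^3)\Phi_n=\partial_x[\Phi^p]_n$, that is,
$$\Phi_n=M_{ne_0}[\Phi^p]_n,\qquad\text{or equivalently}\qquad(I-M_{ne_0}V)\Phi_n=M_{ne_0}N_n. \tag{9}$$
The kernel of $I-M_\lambda V$ in $H^1$ consists of the solutions of $-\partial_xLf=\lambda f$. So $\Phi_1=Y$ solves (9) for $n=1$.

Since $V$ tends to zero at infinity, multiplication by $V$ is compact from $H^1$ to $L^2$. Hence $M_\lambda V$ is compact on $H^1$. By Lemma 3(ii) and the Fredholm alternative, $I-M_{ne_0}V$ is invertible on $H^1$ for each $n\ge2$. The inverses are uniformly bounded, because $M_{ne_0}V\to0$ in operator norm by (8).

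Thus (9) defines $\Phi_n\in H^1$ recursively, and there is a constant $K$ independent of $n$ such that
$$\|\Phi_n\|\le K\sum_{k=2}^p\ \sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}\|\Phi_{n_1}\|\cdots\|\Phi_{n_k}\|\qquad(n\ge2). \tag{10}$$

**Convergence.** Choose $\varepsilon>0$ with $K\sum_{k=2}^p(2\varepsilon)^k\le\varepsilon$. Set $r=\varepsilon/\|Y\|$ and $S_j=\sum_{n=1}^jr^n\|\Phi_n\|$. Then $S_1=\varepsilon$. Multiplying (10) by $r^n$ and summing over $2\le n\le j+1$ gives
$$S_{j+1}\le\varepsilon+K\sum_{k=2}^pS_j^k.$$
By induction $S_j\le2\varepsilon$ for all $j$, so $\Sigma_1<\infty$.

For $s\ge1$, the first form of (9), the first bound in (8) and the algebra property give
$$\Sigma_{s+2}\le\|Q\|_{s+2}+\sum_{n\ge1}r^n\big\|[\Phi^p]_n\big\|_s\le\|Q\|_{s+2}+C_s\Sigma_s^{\,p}.$$
Hence $\Sigma_s<\infty$ for all $s$, with the same $r$. For $|z|<r$ the series may therefore be multiplied and differentiated term by term, and (9) gives (2). ∎

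## 4. Classification: proof of Theorem 2(b)

### Step 1. Identities along the curve $\Phi$

The function $F'(\Phi(z))$ is a power series in $z$, convergent in every $H^s$ for $|z|<r$. Its constant term vanishes and its linear term is $zLY$. We can therefore write
$$F'(\Phi(z))=zW(z),\qquad W(0)=LY,$$
where $W$ is a series of the same kind. Equation (2) becomes $W_x=-e_0\Phi_z$. We claim that
$$(W,\Phi_z)=0,\qquad(W,\Phi_x)=0,\qquad F''(\Phi)W_x=-e_0(W+zW_z). \tag{11}$$

The first identity is $(W,W_x)=0$. The second follows from $(F'(\Phi),\Phi_x)=0$, which expresses translation invariance, and from continuity at $z=0$. For the third, differentiate $F'(\Phi)=zW$ in $z$ and multiply by $-e_0$.

The first identity also gives $\frac{d}{dz}F(\Phi)=z(W,\Phi_z)=0$. Hence
$$F(\Phi(z))=F(Q). \tag{12}$$

### Step 2. Modulation

Let $u$ be as in (b), written in the moving frame. By (4), $u$ is $C^1$ in time with values in $H^{-2}$. Below, $\delta$ is small, and all constants are independent of $\delta$, $u$ and $t$.

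We claim that there are $C^1$ functions $y,z$ on $[T,\infty)$ such that
$$u(t,\cdot+y(t))=\Phi(z(t))+v(t),\qquad v\perp Q',Y,\qquad|z|+\|v\|\le C\delta. \tag{13}$$

Consider the map
$$G(f,y,z)=\big((f(\cdot+y)-\Phi(z),\chi)\big)_{\chi\in\{Q',Y\}}\in\mathbb R^2.$$
It is $C^1$ on $H^{-2}\times\mathbb R\times(-r,r)$, as one sees by moving the translation onto $\chi$. It vanishes at $(Q,0,0)$, where its differential in $(y,z)$ is
$$(\eta,\zeta)\longmapsto\big((\eta Q'-\zeta Y,\chi)\big)_{\chi\in\{Q',Y\}}. \tag{14}$$
This map is invertible, since $Q'$ and $Y$ are independent. By the implicit function theorem there is $\rho>0$ such that, for $f$ near $Q$ in $H^{-2}$, the equation $G=0$ has exactly one solution with $|y|,|z|<\rho$. This solution is $C^1$ in $f$ and of size $O(\|f-Q\|_{-2})$.

Near any given time, choose a constant $a$ with $\|u(t,\cdot+a)-Q\|<\delta$. Apply the above to $f=u(t,\cdot+a)$, and add $a$ to the resulting translation. This gives (13) locally in time, with $y=a+O(\delta)$.

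If $a'$ is another admissible choice at the same time, then $\|Q(\cdot+a-a')-Q\|<2\delta$. For small $\delta$ this forces $|a-a'|<\rho/2$. By uniqueness, both choices give the same $(y,z)$. This proves the claim.

Now set
$$m=\dot z+e_0z,\qquad R=(\Phi+v)^p-\Phi^p-p\Phi^{p-1}v,$$
so that $\|R\|_0\le C\|v\|^2$. By (4) and (2), the following holds in $H^{-2}$:
$$v_t=\partial_x\big(F''(\Phi)v-R\big)+\dot y\,(\Phi_x+v_x)-m\,\Phi_z. \tag{15}$$
Pair (15) with $\chi\in\{Q',Y\}$. We have $(v_t,\chi)=0$, while $\Phi_x+v_x=Q'+O(\delta)$ and $\Phi_z=Y+O(\delta)$ in $L^2$. Therefore
$$|(\dot y\,Q'-mY,\chi)|\le C\|v\|+C\delta\,(|\dot y|+|m|).$$
Since (14) is invertible, for small $\delta$ we get
$$|\dot y|+|m|\le C\|v\|. \tag{16}$$

### Step 3. One scalar controls $v$

Define
$$b(t)=\big(W(z(t)),v(t)\big).$$
By (13), $|b|\le C\delta$ and $(LY,v)=b+O(\delta\|v\|)$. The hypothesis $F(u)\le F(Q)$, identity (12) and Taylor's formula give
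$$0\ge F(\Phi+v)-F(\Phi)=zb+\tfrac12(F''(\Phi)v,v)+O(\|v\|^3)=zb+\tfrac12(Lv,v)+O(\delta\|v\|^2).$$
Lemma 3(i) then yields
$$c\|v\|^2\le2|z||b|+Cb^2+C\delta\|v\|^2.$$
Since $|z|+|b|\le C\delta$, for small $\delta$ we conclude that
$$\|v\|^2\le C\delta\,|b|. \tag{17}$$

### Step 4. That scalar vanishes

Pair (15) with $W$ and use the three identities (11):
$$
\begin{aligned}
(W,v_t)&=-(F''(\Phi)W_x,v)+(W_x,R)-\dot y\,(W_x,v)\\
&=e_0b+e_0z\,(W_z,v)+(W_x,R)-\dot y\,(W_x,v).
\end{aligned}
$$
Since $\dot b=\dot z\,(W_z,v)+(W,v_t)$, we obtain the exact formula
$$\dot b-e_0b=m\,(W_z,v)-\dot y\,(W_x,v)+(W_x,R).$$
By (16), the right side is $O(\|v\|^2)$. By (17), for small $\delta$,
$$|\dot b-e_0b|\le C\delta|b|\le\frac{e_0}2|b|,\qquad\text{hence}\qquad\frac d{dt}\,b^2\ge e_0\,b^2.$$
If $b$ were nonzero at some time, it would grow exponentially afterwards. But $b$ is bounded on $[T,\infty)$, so $b\equiv0$.

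Now (17) gives $v\equiv0$, and (16) gives $\dot y=0$ and $\dot z=-e_0z$. Thus $y\equiv x_0$ and $z=Ae^{-e_0t}$ for some $x_0,A\in\mathbb R$. In the original frame, (13) becomes
$$u(t,x)=\Phi(Ae^{-e_0t})(x-t-x_0)=U^A(t,x-x_0)\qquad(t\ge T).$$
This proves Theorem 2(b), and with it Theorem 1. ∎

**Remark.** Formula (3) shows at once that $U^0(t,x)=Q(x-t)$ and $U^A(t+\tau,x+\tau)=U^{Ae^{-e_0\tau}}(t,x)$. So, up to translations in time and space, the family consists of the soliton, $U^1$ and $U^{-1}$. In [3] this is deduced from the classification.
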